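\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title{Composition Equations for Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}[pr]{Theorem}
\newtheorem{lem}[pr]{Lemma}
\theoremstyle{remark}
\newtheorem{de}[pr]{Definition}
\newtheorem{ex}[pr]{Example}
\newtheorem{qu}[pr]{Question}

\newcommand{\Def}[1]{\textbf{\itshape #1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\SA}{\mathcal S}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\mathfrak e}
\newcommand{\fc}{\mathfrak c}
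\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\oo}{\mathfrak o}
\newcommand{\wK}{\widetilde K}
\newcommand{\expo}{\operatorname{expo}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\maketitle

\begin{abstract}
Edgar showed that large positive transseries of exponentiality $0$ have
fractional iterates. We show that in the group of these transseries
\emph{every} equation in one unknown with nonzero exponent sum has a
solution. We also extend van der Hoeven's intermediate value theorem from
differential polynomials to difference-differential polynomials with any
number of shifts of exponentiality $0$. Every nontrivial linear equation
of this kind is solvable; Abel's Equation is a special case.
\end{abstract}

\section*{Introduction}
To find a fractional iterate is to solve an equation such as
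$Y\circ\cdots\circ Y=T$. Edgar \cite[Thm.~4.4, Cor.~4.5]{edgarf} did this
for all $T$ in the group $\LP_0$ of large positive well-based transseries
of exponentiality~$0$. His method was to solve Abel's Equation
$V\circ T=V\pm1$.

Now insert coefficients and allow inverses. A \Def{word} is an expression
$$
 W(Y)=T_0\circ Y^{[n_1]}\circ T_1\circ\cdots\circ Y^{[n_l]}\circ T_l,
 \qquad T_i\in\LP_0,\quad n_i\in\Z ,
$$
where brackets denote compositional powers. It is \Def{regular} if
$n_1+\cdots+n_l\ne0$. Theorem~\ref{thm:word} says that every regular word
maps $\LP_0$ onto itself and has the intermediate value property.
Theorems \ref{thm:ivt} and~\ref{thm:lin} treat algebraic equations in the
series $Y^{(j)}\circ S$ with $S\in\LP_0$. The various $S$ need not commute.

The closest earlier result on words is due to Bagayoko
\cite[Thm.~2]{bageq}. He solves regular equations in spherically complete,
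torsion-free valued groups with divisible residues that are \emph{nearly
Abelian}, meaning that commutators are small relative to their arguments.
This covers generalized power series $x+o(x)$. In that setting solutions
are unique and regular words are monotone. Both properties fail in $\LP_0$
(Example~\ref{ex:mono}). In \cite{bagconj} Bagayoko extends Edgar's theorem
on conjugacy and real iterates to hyperseries. \'Ecalle \cite{ecalle}
discusses general composition equations through their typical difficulties,
without attempting a systematic treatment.

For differential polynomials, Theorem~\ref{thm:ivt} is due to van der Hoeven
\cite[Chap.~9]{hoeven}, who also suggested that it should extend to functional
equations. For well-based series that case follows from the work of
Aschenbrenner, van den Dries and van der Hoeven \cite{ADH}, three of whose
results we use. Durhan and Onay \cite{DO} study transseries as a valued field
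with the single shift $x+1$. Newton polygons, Riccati transforms, coefficients
polynomial in a logarithm, and the tracking of a multiple root by a partial
derivative are all taken from the differential theory in \cite{hoeven,ADH}.
The new difficulty is that a shift can make $Y\circ S$ smaller than every
power of $Y$. The dominant degree of an equation can therefore \emph{increase}
as the unknown gets smaller.

\subsection*{Review}
$\T$ is the field of well-based transseries \cite{DMM}, and the notation
$\prec,\asymp,\sim$ is that of \cite{edgarf}. Put $x_p=\exp^{[p]}(x)$ for
$p\in\Z$. A large positive $T$ has \Def{exponentiality} $\expo T=p$ if
$\log_m\circ\,T\circ\exp_m\sim x_p$ for large $m$. Exponentiality is additive
under composition. We say $f$ has \Def{depth} $\le M$ if $f\circ x_M$ is
log-free. Every transseries has finite depth. Put $\partial_p=d/dx_p$ for
$p\le0$, and $\partial_p=d/dx$ for $p\ge0$.

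We use the following known facts. In (R3)--(R5), $P$ and $Q$ are nonzero
differential polynomials over $\T$.

\begin{enumerate}
\item[(R1)] For large positive $a\ne b$, the quotient $(f(b)-f(a))/(b-a)$ lies
between $f'(a)$ and $f'(b)$ \cite[Prop.~4.24]{edgarc}.

\item[(R2)] $\T$ is an elementary extension of the real exponential field
\cite{DMM97}. So a nontrivial sum $\sum\pi_i(u)e^{\beta_iu}$, with
$\pi_i\in\T[u]$ and distinct $\beta_i\in\T$, has finitely many zeros and has
constant sign between them. The zeros are real if the data are real.

\item[(R3)] If a decreasing sequence of sets $\{y:y-a\preccurlyeq\g\}$ has
empty intersection, then on one of them $P(y)\sim g$ for a fixed $g\ne0$.
Indeed, otherwise $\T$ would have a proper immediate differentially algebraic
asymptotic extension \cite[\S11.4]{ADH}, and it has none
\cite[Thms.~14.0.2, 15.0.1]{ADH}.

\item[(R4)] For all sufficiently negative $q$, rewriting $P$ in terms of
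$\partial_q$ gives $P=\fd\,\big(N(Y)(\partial_qY)^\nu+R\big)$. Here $\fd$ is a
monomial, $0\ne N\in\R[Y]$, $\nu\in\N$, and $R$ has infinitesimal coefficients
\cite[Cor.~13.3.17]{ADH}.

\item[(R5)] Let $P,Q$ be homogeneous of different degrees. There is a monomial
$\e$ such that, for all sufficiently negative $q$, the largest coefficients of
$P(\e Y)$ and $Q(\e Y)$, written in terms of $\partial_q$, are $\asymp$
\cite[Thm.~13.0.3]{ADH}.
\end{enumerate}

We order $\N^n$ componentwise. By Dickson's Lemma, every infinite subset
contains an infinite increasing sequence. Hence antichains are finite, and
decreasing sequences of downward closed sets terminate.

\section{Three Theorems}
A \Def{difference-differential polynomial} is a polynomial over $\T$ in
indeterminates $Y^{(j)}\circ S$, where $j\in\N$ and $S\in\LP_0$. The $S$ that
occur are its \Def{shifts}. ``Linear'' means homogeneous of degree~$1$.

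\begin{thm}\label{thm:word}
{\rm(Regular Equations)}
Let $W$ be a regular word and $T\in\LP_0$. Then $W(Y)=T$ has a solution in
$\LP_0$. If $A,B\in\LP_0$ and $W(A)<T<W(B)$, there is a solution between $A$
and $B$.
\end{thm}

\begin{thm}\label{thm:ivt}
{\rm(Intermediate Values)}
Let $P$ be a difference-differential polynomial. If $a,b\in\T$ and
$P(a)<0<P(b)$, then $P$ has a zero between $a$ and~$b$.
\end{thm}

\begin{thm}\label{thm:lin}
{\rm(Linear Equations)}
Every nonzero linear difference-differential polynomial maps $\T$ onto $\T$.
\end{thm}

\subsection*{Examples}
\begin{ex}
Let $T\in\LP_0$, $T>x$. Theorem~\ref{thm:lin} gives $V$ with $V\circ T-V=1$.
This $V$ is large, since otherwise $V\circ T-V\prec1$. It is positive by (R1).
Then $V^{[-1]}\circ(x+s)\circ V$, $s\in\R$, is a real iteration group for $T$.
The case $T<x$ is the same. This recovers Edgar's theorem, which is not used
below.
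\end{ex}

\begin{ex}\label{ex:mono}
The word $W(Y)=Y^{[-2]}\circ(2x)\circ Y\circ(x/2)$ is regular. Every $Y=x+c$
with $c\in\R$ solves $W(Y)=x$. Also $W(x+1/x)=x+2/x+\cdots>x$, while
$W(2x)=x/2<x$.
\end{ex}

\begin{ex}
The hypotheses cannot be dropped. Regularity is needed for solvability, since
$Y\circ(x+1)\circ Y^{[-1]}$ is never $x-1$. Exponentiality $0$ is needed:
$Y\circ Y=e^x$ has no solution, and $Y\circ\exp-Y-1$ changes sign between $0$
and $x$ but has no zero. Finally, all three theorems fail for grid-based
series, by \cite[Ex.~4.8]{edgarf}.
\end{ex}

The proofs filter $\T$ by levels and pass from each level to the one below.
Section~\ref{s:lin} does this for linear equations. Section~\ref{s:sign}
expresses signs at one level by signs at the next. Section~\ref{s:conn} deduces
a connectedness theorem, which gives Theorem~\ref{thm:ivt} at once and
Theorem~\ref{thm:word} in Section~\ref{s:word}.

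\section{Levels}\label{s:lev}
The \Def{level} of a monomial $\g\ne1$ is $\expo\max(\g,1/\g)$. Let $K_p$ be
the field of transseries whose monomials $\ne1$ all have level $\le p$. A
log-free monomial of exact height $N$ has level $N$. So the monomials of $K_p$
of depth $\le M$ have bounded height, and every well-based series in them
belongs to $\T$. If $p<-M$, the only such monomial is $1$. The fields $K_p$ are
real closed, their union is $\T$, and
\begin{equation}\label{eq:mono}
 \text{the monomials of $K_p$ are the $e^z$ with $z\in K_{p-1}$ purely large.}
\end{equation}
Let $\MM_p$ be the group of those $e^z$ for which every monomial of $z$ has
level exactly $p-1$.

When $p$ is fixed, write $K=K_p$, $k=K_{p-1}$, $\MM=\MM_p$. Then $K$ consists
of the well-based series $f=\sum_{\m\in\MM}u_\m\m$, $u_\m\in k$, \emph{whose
terms have bounded depth}. The largest $\m$ that occurs is the \Def{size}
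$\|f\|$; put $\|0\|=0$. ``Term'' and ``leading term'' refer to this expansion.
Put
$$
 O=\{f\in K:\|f\|\le1\},\qquad \oo=\{f\in K:\|f\|<1\}.
$$
Then $O=k\oplus\oo$, and the component in $k$ is the \Def{residue}. From
(\ref{eq:mono}) we get $\exp O=K^{>0}$ and $\exp k=k^{>0}\MM$. We will often
use this observation:
\begin{enumerate}
\item[$(*)$] If $t_1,\dots,t_m\in k^\times\MM$, no nonempty subsum vanishes,
and $\epsilon_i\in\oo$, then $\sum t_i(1+\epsilon_i)$ and $\sum t_i$ have the
same leading term, of size $\max\|t_i\|$.
\end{enumerate}

The field $K_p$ is closed under $\partial_q$ for $q\le p$. With
${}'=\partial_{p-1}$ we have $\m'/\m\in k$ for $\m\in\MM$. So differentiation
introduces no new $\m$, and $\|f'\|=\|f\|$ if $\|f\|\ne1$. For $p\ge1$,
$f\in K$ and $\epsilon\in\oo$, the formulas of Taylor and Lagrange hold:
\begin{equation}\label{eq:taylor}
 f\circ(x+\epsilon)=\sum_{l\ge0}\frac{f^{(l)}\epsilon^l}{l!},\qquad
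 (x+\epsilon)^{[-1]}=x+\sum_{l\ge1}\frac{(-1)^l}{l!}(\epsilon^l)^{(l-1)} .
\end{equation}
The sums exist by Neumann's Lemma. As functions of $f$, the two sides of the
first formula preserve infinite linear combinations, $\exp$ and $\log$, and they
agree at $x$. So they agree on $K$. The second formula is a formal consequence
of the first.

\subsection*{Conjugation}
Call a transseries \Def{negligible} for a subfield if its absolute value is
less than every positive element of that subfield. Let $\HH$ be the convex set
of all $x+\epsilon$ with $\epsilon$ negligible for $K_0$. If $S\in\LP_0$, then
as $m$ increases, $\log_m\circ\,S\circ\exp_m$ becomes $x+o(x)$, then $x+o(1)$,
then $x+o(e^{-x})$. So it lies in $\HH$ for large $m$. The substitution
$Y\mapsto Y\circ\exp_m$ conjugates the shifts of a polynomial in this way.
Hence \emph{we may assume that all shifts, and all given elements of $\LP_0$,
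lie in $\HH$}.

Put $\HH_p=\HH\cap K_p$ for $p\ge1$, and $\HH_p=\{x\}$ for $p\le0$. For
$p\ge1$, each $h\in\HH_p$ is uniquely $\bar h+\epsilon$ with
$\bar h\in\HH_{p-1}$ and $\epsilon\in\oo$. Induction on $p$, using
(\ref{eq:mono}) and (\ref{eq:taylor}), shows that $\HH_p$ is a group, that it
acts by right composition on each $K_q$ with $q\ge p$, and that these
operations preserve depth $\le M$. For $h\in\HH_{p-1}$ and $\m\in\MM$ we have
$\m\circ h\in k^{>0}\MM$. The map $\m\mapsto\|\m\circ h\|$ is an automorphism
of the ordered group $\MM$.

\subsection*{Polynomials and Series}
A \Def{polynomial of level $p$} is a polynomial over $K_p$ in indeterminates
$(\partial_p^jY)\circ h$ with $h\in\HH_p$. Fix distinct
$h_1,\dots,h_n\in\HH_{p-1}$, a list which we enlarge whenever convenient, and
write $Y_{ij}=(\partial_{p-1}^jY)\circ h_i$. A \Def{series of level $p$} is a
well-based sum
$$
 F=\sum_{\m\in\MM}P_\m\,\m,\qquad P_\m\in k[Y_{ij}:i\le n,\ j\in\N],
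$$
of bounded depth. It has a size, a leading term and a leading coefficient. By
Neumann's Lemma we may substitute $y$ or $y+\m Y$ for $Y$, whenever $y\in O$
and $\m\le1$. In particular $F$ defines a continuous function $O\to K$. Bounds
on the depth of a polynomial or series are understood to apply to its shifts
too.

Polynomials of level $p$ are series of level $p$. For $p\le0$, use
$\partial_p=x_p^{-1}\partial_{p-1}$. For $p\ge1$, use
\begin{equation}\label{eq:forms}
 Y^{(j)}\circ(h_i+\epsilon)=\sum_l\epsilon^l\,Y_{i,j+l}/l! .
\end{equation}
The power series $X^je^{\epsilon X}$ are linearly independent over $K$, hence
so are the forms (\ref{eq:forms}). Therefore a nonzero polynomial or formal
power series in finitely many of these forms stays nonzero when expanded.

\subsection*{Balls}
For $b\in K$ and $\fr\in\MM$, the sets $b+\fr O$ and $b+\fr\oo$ are the
\Def{closed} and \Def{open balls} of radius $\fr$. They are convex. A
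\Def{series on} $B=b+\fr O$ is a series in the variable $(Y-b)/\fr$. It
restricts to a series on every closed sub-ball. Its size is called its
\Def{norm} $\|F\|_B$. Changing the center only translates the leading
coefficient. A polynomial of level $p$ is a series on every closed ball.

Let $F\ne0$ be a series on $B$, and let $y\in B$. Write
$F(y+Y)=\sum_{d\in\N^n}F_{y,d}$, where $F_{y,d}$ is homogeneous of degree $d_i$
in $Y_{i0},Y_{i1},\dots$ for each $i$. Replacing $Y$ by $\m Y$ replaces
$Y_{ij}$ by $\m\circ h_i$ times the sum of $Y_{ij}$ and a $k$-linear
combination of the $Y_{il}$, $l<j$. So for $\m\le\fr$,
$$
 \|F\|_{y+\m O}=\max_d\|F_{y,d}\|\,\m^d,
 \qquad\text{where }\m^d=\prod_i\|\m\circ h_i\|^{d_i}.
$$
Let $D(y,\m)$ be the finite set of $d$ attaining the maximum. The \Def{initial
form} $\ini_{y,\m}F$ is the sum of the leading terms of the $F_{y,d}$ with
$d\in D(y,\m)$. Thus $(\ini_{y,\m}F)(\m Y)$ is the leading term of $F(y+\m Y)$.
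For $u\in k$ and $y_1\in y+\m(u+\oo)$ it follows that
\begin{gather}
 (\ini_{y_1,\m}F)(Y)=(\ini_{y,\m}F)(\m u+Y),\label{eq:shift}\\
 \|F(y_1)-(\ini_{y,\m}F)(\m u)\|<\|F\|_{y+\m O}.\label{eq:value}
\end{gather}

If $L\ne0$ is linear, then $\|L\|_{\m O}$ has the form
$\max_i\fc_i\|\m\circ h_i\|$. This is an increasing bijection of $\MM$. If $L$
has depth $\le M$, it restricts to a bijection on the elements of $\MM$ of
depth $\le M$.

\section{Linear Equations}\label{s:lin}
Fix $M\ge0$ and put $t=x_{-M-1}$. Define rings $\SA_p\subseteq K_p$ for
$p\ge-M-1$ as follows. Let $\SA_{-M-1}=\R[t]$. Let $\SA_p$ consist of all
well-based series $\sum u_\m\m$ with $u_\m\in\SA_{p-1}$ and with $\m\in\MM_p$
of depth $\le M$. All these have depth $\le M+1$, and $\SA_p$ contains every
element of $K_p$ of depth $\le M$. By induction on $p$, a polynomial or series
of level $p$ and depth $\le M$ takes values in $\SA_p$ at points of $\SA_p$.

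Theorem~\ref{thm:lin} follows from a more precise statement.

\begin{pr}\label{pr:lin}
A nonzero linear polynomial $L$ of level $p\ge-M-1$ and depth $\le M$ maps
$\SA_p$ onto $\SA_p$.
\end{pr}
\begin{proof}
For $p=-M-1$, $L$ is a nonzero element of $\R[d/dt]$, and so maps $\R[t]$ onto
itself. Let $p\ge-M$, and put $\phi(\m)=\|L\|_{\m O}$. Then
$\|L(f)\|\le\phi(\|f\|)$ for $f\ne0$.

Given $0\ne g\in\SA_p$, take $\m$ with $\phi(\m)=\|g\|$. It has depth $\le M$.
The leading coefficient of $L(\m Y)$ is a nonzero linear polynomial of level
$p-1$ and depth $\le M$. By induction there is $u\in\SA_{p-1}$ with
$\|g-L(u\m)\|<\|g\|$.

To solve $L(y)=b$, define terms $u_\alpha\m_\alpha$ by transfinite recursion.
Put $y_\alpha=\sum_{\beta<\alpha}u_\beta\m_\beta$, and apply the step above to
$g=b-L(y_\alpha)$. At every stage, including limit stages,
$\|b-L(y_\alpha)\|<\phi(\m_\beta)$ for all $\beta<\alpha$. So the $\m_\alpha$
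decrease strictly, and $y_\alpha\in\SA_p$. The recursion must stop, and it
stops at a solution.
\end{proof}

\subsection*{A Technical Lemma}
Let $L=\sum_{i=1}^n\fc_iP_i$, where $\fc_i\in\MM$ and $P_i$ is a nonzero linear
form over $k$ in finitely many of $Y_{i0},Y_{i1},\dots$. Call $\m\in\MM$
\Def{resonant} for $L$ if $\fc_i\|\m\circ h_i\|$ is independent of $i$ and
$L(\m u)=0$ for some $u\in k^\times$.

\begin{lem}\label{lem:res}
Only finitely many $\m$ are resonant for $L$.
\end{lem}
\begin{proof}
If $n=1$, then $L$ is a differential operator followed by a shift, so its
kernel has finite dimension. Let $n>1$, so that $p\ge2$. For each resonant $\m$
choose a solution $e^z\in k\m$, $z\in k$. Suppose the set $Z$ of these $z$ is
infinite. \emph{For the rest of this proof, sizes, balls and residues refer to
level $p-1$.} Distinct elements of $Z$ are at distance $>1$.

Replacing $L(Y)$ by a multiple of $L(e^{z_0}Y)$ moves any chosen $z_0\in Z$ to
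$0$. Do this, and compose with $h_1^{[-1]}$. Then
$$
 L=\sum_{i,j}a_{ij}\,Y^{(j)}\circ(x+\epsilon_i),\qquad a_{ij}\in k,\quad
 \epsilon_1=0,
$$
and $z\circ(x+\epsilon_i)-z\in O$ for all $z\in Z$. Applying (R1) to a nonzero
$z\in Z$ gives $\|\epsilon_i\|<1$. Then (\ref{eq:taylor}) gives
$\|z\|\le\rho:=1/\max\|\epsilon_i\|$ for all $z\in Z$.

Put $B_m(z)=e^{-z}(e^z)^{(m)}$. This is $(z')^m$ plus terms of lower degree in
the derivatives of $z$. So
\begin{equation}\label{eq:bell}
 \|B_m(z)-(z')^m\|<r^m\qquad\text{if }\|z\|\le r\text{ and }r>1 .
\end{equation}
Given a nonempty set $J$ of indices and $\epsilon\in\{\epsilon_i:i\in J\}$,
form the \emph{symbol}
$$
 S(X)=\sum_{i\in J}\sum_ja_{ij}X^je^{(\epsilon_i-\epsilon)X}
 =\sum_ma_mX^m\ne0 .
$$
If $\|(\epsilon_i-\epsilon)z\|<1$ for all $i\in J$, then by Taylor expansion
the terms of $L(e^z)$ with $i\in J$ add up to
$\sum_ma_m\cdot(B_m(z)e^z)\circ(x+\epsilon)$.

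(A) \emph{$Z$ meets only finitely many open balls of radius $\rho$.}
Such a ball is determined by the residue $u$ of $z'/\rho$. Group the indices
$i$ according to the residue $\beta$ of $\epsilon_i\rho$. For each group,
$S(\rho X)$ has a leading term $\fc_\beta\pi_\beta(X)$, with $\pi_\beta$ a
nonzero polynomial. By (\ref{eq:bell}),
$$
 0=e^{-z}L(e^z)\in\sum_\beta\fc_\beta\,e^{\beta u}\big(\pi_\beta(u)+\oo\big).
$$
By $(*)$, a nonempty subsum of $\sum\fc_\beta e^{\beta u}\pi_\beta(u)$
vanishes. By (R2), this leaves finitely many $u$.

(B) \emph{Each such ball contains finitely many points of $Z$.}
We may assume that the ball is $\rho\oo$, and discard the rest of $Z$. Use all
indices and $\epsilon=0$. For $z\in Z$, let $S_z$ be the symbol of
$e^{-z}L(e^zY)$. By Leibniz's rule,
$S_z(X)=\sum_{m,l}a_m\binom mlB_{m-l}(z)X^l$. For $1<r<\rho$, let $\pi_{z,r}$
be the polynomial that is the leading coefficient of $S_z(rX)$. Write $\ord$
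for the order of vanishing at $0$. We have three facts.
\begin{enumerate}
\item[(i)] $\ord\pi_{z,r}\ge1$, because $S_z(0)=0$.
\item[(ii)] $\deg\pi_{z,r'}\le\ord\pi_{z,r}$ for $r'<r$, by comparing sizes of
coefficients.
\item[(iii)] If $w\in Z$ and $\|w-z\|\le r$, then $\pi_{w,r}(X)=\pi_{z,r}(u+X)$,
where $u$ is the residue of $(w-z)'/r$. This follows from (\ref{eq:bell}) after
moving $z$ to $0$.
\end{enumerate}
We claim that a finite set $Z_0\subseteq Z$ of diameter $<r$ containing $z$ has
at most $\ord\pi_{z,r}$ points. For one point this is (i). Otherwise let $r'$
be the diameter, and split $Z_0$ by the open balls of radius $r'$. By induction
and (iii), the parts are bounded by the multiplicities of distinct roots of
$\pi_{z,r'}$. Now (ii) proves the claim.

Finally, the sizes $\|a_m\|\rho^m$ lie in a well-based set, since
$\epsilon_i\rho\in O$. If the largest occurs at $m=m_0$, then
$\ord\pi_{0,r}\le m_0$ for all $r<\rho$. So the ball contains at most $m_0$
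points of $Z$.
\end{proof}

\section{Signs}\label{s:sign}
Substituting $Y=e^Z$ in a polynomial with shifts produces exponentials, so we
need a larger class.

\begin{de}
An \Def{exponential polynomial} of level $p$ and \Def{length} $m\ge1$ is a sum
$E=\sum_{i=1}^me^{\Lambda_i}P_i$. Here $P_i\ne0$ and $\Lambda_i$ are
polynomials of level $p$, and the $\Lambda_i$ have degree $\le1$ and distinct
linear parts $\lambda_i$. For $i\ne j$ there is exactly one $\m$ with
$\|\lambda_i-\lambda_j\|_{\m O}=1$. These $\m$ are the \Def{critical radii} of
$E$. A \Def{test function} on a closed ball $B$ is either an exponential
polynomial of level $p$ or a nonzero series on $B$. A series has no critical
radii.
\end{de}

\begin{lem}\label{lem:aux}
A test function $E$ on $B$ has a finite set of nonzero \Def{auxiliary series}
on $B$ with the following property. Suppose $y$ lies in a closed ball
$B'\subseteq B$, no critical radius lies in $[\rad B',\rad B]$, and
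$\|G(y)\|=\|G\|_{B'}$ for each auxiliary $G$. Then $E(y)\ne0$, and its sign is
determined by the signs of the $G(y)$, by a rule independent of $B'$.
\end{lem}
\begin{proof}
A series is its own auxiliary series. For an exponential polynomial, let
$B=b+\fr O$. Call $i,j$ equivalent if $\|\lambda_i-\lambda_j\|_{\fr O}<1$. In
each class choose a representative $i$ with $\Lambda_i(b)$ largest, and put
$$
 A_i=\sum e^{\Lambda_j-\Lambda_i}P_j ,
$$
summed over those $j$ in the class with $\Lambda_j(b)-\Lambda_i(b)\in O$.
Expanding the exponentials shows that $A_i$ is a series on $B$. It is nonzero,
because exponentials of distinct linear forms are linearly independent over
polynomials. For $y\in B$ we have
\begin{equation}\label{eq:merge}
 E(y)=\sum_{\text{representatives }i}e^{\Lambda_i(y)}\big(A_i(y)+\delta_i\big),
\end{equation}
with $\delta_i$ negligible for $K$.

Take as auxiliary series the $A_i$, and the $\Lambda_i-\Lambda_j$ for distinct
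representatives. Under the hypothesis, $A_i(y)\ne0$ and
$\Lambda_i(y)-\Lambda_j(y)\notin O$. So the term of (\ref{eq:merge}) with the
largest $\Lambda_i(y)$ dominates.
\end{proof}

\begin{lem}\label{lem:sphere}
A test function $E$ on $B=b+\fr O$ has a finite \Def{residue set} of
exponential polynomials of level $p-1$ with the following property. If none of
them vanishes at $u\in k$, then $E$ has constant nonzero sign on
$b+\fr(u+\oo)$, determined by their signs at $u$.
\end{lem}
\begin{proof}
For a series, take its leading coefficient. Otherwise use (\ref{eq:merge}). Put
representatives $i,j$ in the same \emph{block} if
$\|\Lambda_i-\Lambda_j\|_B\le1$. For $i,j$ in different blocks, include the
leading coefficient of $\Lambda_i-\Lambda_j$ on $B$.

In each block fix an index $i_0$. Let $\bar\Lambda_i$ be the residue of
$(\Lambda_i-\Lambda_{i_0})(b+\fr Y)$, and let $\fc_iQ_i$ be the leading term of
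$A_i(b+\fr Y)$. The $\bar\Lambda_i$ have distinct linear parts. Include all
nonempty subsums of $\sum_ie^{\bar\Lambda_i+\log\fc_i}Q_i$.

Suppose that none of these vanishes at $u$. By $(*)$, the contribution of a
block to (\ref{eq:merge}) is asymptotic to $e^{\Lambda_{i_0}(y)}$ times a
nonzero element of $K$ of known sign. The differences
$\Lambda_i(y)-\Lambda_j(y)$ between blocks lie outside $O$ and have known
signs. So a known block dominates.
\end{proof}

Call an exponential polynomial $E$ \Def{intact} on $B$ if
$\|\Lambda_i-\Lambda_j\|_B=\|\lambda_i-\lambda_j\|_{\fr O}=1$ for all $i\ne j$.
Then the residue set consists of the subsums of a single $\bar E$ of the same
length. Up to positive factors, these arise in the same way from the subsums of
$E$. If $E$ is not intact, then every member of its residue set is shorter
than~$E$.

\begin{lem}\label{lem:ric}
Let $F\ne0$ be a series on $B=b+\fr O$, and fix a sign $\pm$. There is an
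exponential polynomial $F^*$ of level $p-1$ with the following property. If no
nonempty subsum of $F^*$ vanishes at $z\in k$, and $y\in b\pm e^z(1+\oo)$ lies
in $B$, then $F(y)$ has the sign of $F^*(z)$, and $\|F(y)\|=\|F\|_{b+e^zO}$.

If $p\le1$, there are finitely many \Def{tie radii} such that, while $\|e^z\|$
ranges over an interval avoiding them, $F^*$ can be replaced by one
differential polynomial $R(Z')$. If $F$ is a differential polynomial of order
$\le r$, where $r\ge1$, then $R$ has order $<r$.
\end{lem}
\begin{proof}
The set $D=\bigcup_{\m\le\fr}D(b,\m)$ is finite. Indeed, the nonzero sizes
$\|F_{b,d}\|\fr^d$ lie in a well-based set, and each occurs finitely often. So
an infinite $D$ would contain $d<d'$ with
$\|F_{b,d}\|\fr^d>\|F_{b,d'}\|\fr^{d'}$. This inequality persists for
$\m\le\fr$, so $d'\notin D$.

Let $\fc_dP_d$ be the leading term of $F_{b,d}$. Then
$P_d(\pm e^Z)=\exp(\sum_id_i\,Z\circ h_i)\,R_d$, where $R_d$ is a polynomial in
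the $Z_{ij}$ with $j\ge1$. It is nonzero, because $e^{-Z}(e^Z)^{(j)}$ is
$Z^{(j)}$ plus terms of lower order for $j\ge1$. Put
$F^*=\sum_{d\in D}\fc_dP_d(\pm e^Z)$, and apply $(*)$ and (\ref{eq:value}).

If $p\le1$, the only shift is $x$, so $D\subset\N$. Each pair of degrees ties
at exactly one radius. Between these radii a single $d$ dominates, and we use
its $R_d$.
\end{proof}

\subsection*{Ends of Balls}
Let $\xi_q$ be the cut in $\T$ just above $K_q$. ``Near'' a cut means on some
interval with endpoints on opposite sides of it. The ends of $O$ are
$\pm\xi_{p-1}$, and the ends of $\oo$ are $\pm1/\xi_{p-1}$. We must show that
signs do not change at such cuts.

\begin{lem}\label{lem:diffend}
A nonzero differential polynomial $P$ over $\T$ has constant nonzero sign near
$\xi_q$, and also near $-\xi_q$.
\end{lem}
\begin{proof}
It suffices to treat $\xi_q$. Let $P$ have order $r$, and use a derivation
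$\partial_m$ with $m<\min(0,q-r)$. Put $y_0=y$ and $y_{j+1}=y_j'/y_j$. Then
$P(y)$ is a nonzero polynomial in $y_0,\dots,y_r$.

Logarithm carries $\xi_l$ to $\xi_{l-1}$. For $l\ge m$, differentiation
preserves $\xi_l$, since it maps $K_l$ onto itself and preserves $\prec$ on
large elements. So $y_j$ tends to $\xi_{q-j}$ as $y$ tends to $\xi_q$. The
ratio of two terms of our polynomial, or its reciprocal, has the form
$a\,y_j^{n_j}\cdots y_r^{n_r}$ with $n_j>0$. The product following $a$ tends to
$\xi_{q-j}$. So near $\xi_q$ the ratio is always infinite or always
infinitesimal, according to the side of $\xi_{q-j}$ on which $1/|a|$ lies.
Hence one term dominates.
\end{proof}

To handle shifts, we move the boundaries between the levels slightly. Fix $M$,
and put $t=x_{-M-1}$. For $q\ge-M-1$, define the \Def{wide field} $\wK_q$ to
consist of the transseries whose monomials $\g\ne1$ satisfy
$$
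 \log_{q+M+2}\max(\g,1/\g)\prec t .
$$
Then $K_q\subset\wK_q\subset K_{q+1}$. The cut $\xi_q$ is interior to $\wK_q$,
because $\wK_q$ contains $\exp_{q+M+2}\sqrt t$.

Statement (\ref{eq:mono}) holds for the wide fields. The logarithms of the
monomials of $\wK_q$ lie in $K_q$, so $\wK_q$ is closed under $\log$ and
$\partial_q$. For the same reason, and because $t\circ h\sim t$ for $h\in\HH$,
it is closed under the shifts in $\HH_q$. These are the properties used for
(\ref{eq:taylor}), for series and balls, and for Lemmas
\ref{lem:aux}--\ref{lem:ric}. So all of these apply to the wide fields, with
the same shifts as before. We always take $M$ so large that the levels
considered exceed $1-M$.

A large monomial of depth $\le M$ and level $q+1$ has
$\log_{q+M+2}\g\asymp t$. So $K_q$ and $\wK_q$ have the same elements of depth
$\le M$. Therefore, \emph{for data of depth $\le M$, the sizes, the leading
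terms and all the constructions above are the same in both settings}.

\begin{lem}\label{lem:wide}
Let $E$ be a test function of level $q$ on a ball about $0$, with all data of
depth $\le M$. As a function on $\wK_q$, it has constant nonzero sign near each
of $\pm1/\xi_q$. If $E$ is an exponential polynomial, the same holds near each
of $\pm\xi_q$.
\end{lem}
\begin{proof}
Work in the wide fields. The critical radii have depth $\le M$, so they lie
between $1/\xi_q$ and $\xi_q$. For $\pm1/\xi_q$, apply Lemma~\ref{lem:aux} to a
ball about $0$ whose radius has depth $\le M$ and is below all critical radii.
For $\pm\xi_q$, apply it to a ball about $0$ with radius above $\xi_q$; the
auxiliary series are then just the $P_i$ and the $\Lambda_i-\Lambda_j$. In both
cases no critical radius lies between the radius of the ball and $\|y\|$, for
$y$ near the cut.

Apply Lemma~\ref{lem:ric} to each auxiliary series, with center $0$. The
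resulting exponential polynomials have depth $\le M$, so they have level $q-1$
in the original sense. As $y\in\pm e^z(1+\oo)$ tends to the cut,
$z\in\wK_{q-1}$ tends to $\xi_{q-1}$ or to $-\xi_{q-1}$.

If $q\le1$, a neighborhood of the cut avoids the tie radii, and
Lemma~\ref{lem:diffend} finishes the proof. If $q>1$, apply induction on $q$ to
all subsums of these exponential polynomials.
\end{proof}

\begin{lem}\label{lem:end}
Let $E$ be a test function on $B\subset K_p$, and let $C\subsetneq B$ be an
open or closed ball. Then $E$ has constant nonzero sign near each end of $C$.
\end{lem}
\begin{proof}
After an affine change of variable, $C$ is $\oo$ or $O$. Choose $M$ to bound
the depth of the data. A point $y\in K_p$ near an end of $C$ is $u+\epsilon$,
where $u\in\wK_{p-1}$ is near the same cut and $\epsilon$ is negligible for
$\wK_{p-1}$. Apply Lemma~\ref{lem:sphere} to the unit ball of $\wK_p$. By
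Lemma~\ref{lem:wide}, the members of the residue set have constant nonzero
signs at such $u$.
\end{proof}

\section{Connectedness}\label{s:conn}
Let $I$ be a convex subset of a closed ball in $K_p$, and let $\EE$ be a finite
set of test functions on that ball. A function $s\colon I\to\{\pm1\}$ is
\Def{controlled} by $\EE$ if it is locally constant in the order topology, and
$s(y_1)=s(y_2)$ whenever each $E\in\EE$ has the same nonzero sign at $y_1$ and
$y_2$. For exponential polynomials we allow any convex $I\subseteq K_p$. This
adds nothing new, since any two points lie in a ball.

\begin{thm}\label{thm:conn}
Every controlled function is constant.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:ivt}]
After conjugation, $P$ is a polynomial of some level $p\ge0$ with $a,b\in K_p$.
If it had no zero between $a$ and $b$, its sign would be a nonconstant
controlled function.
\end{proof}

Theorem~\ref{thm:conn} follows from Lemma~\ref{lem:descent}, which lowers the
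level of a counterexample, and Proposition~\ref{pr:base}, which excludes
counterexamples at levels $\le0$.

\subsection*{Finding a Center}
A chain of balls in $K$ can have empty intersection, because depth must be
bounded. The next lemma gets around this.

\begin{lem}\label{lem:center}
Let $F\ne0$ be a series on $O$. Let $\BB$ be a nonempty family of closed balls
in $O$, on each of which $F$ has nonconstant leading coefficient. Suppose that
every closed ball in $O$ containing a member of $\BB$ is a member. Then there
is $B\in\BB$ such that the members contained in $B$ have a common point.
\end{lem}
\begin{proof}
For $B\in\BB$, let $\Delta(B)\subseteq\N^n$ be the downward closure of the
union of all $D(y,\m)$ with $y+\m O\subseteq B$. Choose $B$ with
$\Delta=\Delta(B)$ minimal. Then all members inside $B$ have the same $\Delta$.
Call $(y,\m)$ \emph{admissible} if $y+\m O\subseteq B$ and the open ball
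$y+\m\oo$ contains a member of $\BB$. We will shrink $B$ finitely many times.

(A) \emph{There are finitely many initial forms.}
Let $(y,\m)$ be admissible, and let $d\in D(y,\m)$. By (\ref{eq:shift}), the
form $\ini_{y_1,\m}F$ is the same for all $y_1\in y+\m\oo$. If $d'>d$ and
$\m_1<\m$, then $(\m_1/\m)^{d'-d}<1$, so $d'\notin D(y_1,\m_1)$. Applying this
to a member inside $y+\m\oo$, we see that $d$ is a maximal element of $\Delta$.

There are only finitely many maximal $d$. Consider them in turn. If $d$ occurs
at an admissible pair $(y,\m)$, replace $B$ by a member inside $y+\m\oo$. The
leading term of $F_{y_1,d}$ is then independent of $y_1\in B$. After these
steps, only finitely many polynomials $H$ occur as initial forms at admissible
pairs.

Each such $H$ is nonconstant. Choose a partial derivative $\partial^\alpha$ in
the variables $Y_{ij}$, of order $\deg H-1$, such that $L_H=\partial^\alpha H$
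has degree $1$. The multidegrees in $H$ form an antichain, so $L_H$ has no
constant term. At an admissible pair with initial form $H$ we have
\begin{equation}\label{eq:LH}
 \ini_{y,\m}(\partial^\alpha F)=L_H .
\end{equation}
In particular $L_H=\sum\fc_iP_i$, summed over some of the shifts, with
$\fc_i\|\m\circ h_i\|$ independent of $i$. By Lemma~\ref{lem:res}, finitely
many further shrinkings ensure that no admissible pair has a radius resonant
for any $L_H$.

(B) \emph{The members inside $B$ form a chain.}
Suppose two are disjoint. The smallest closed ball containing both gives
admissible pairs $(y,\m)$ and $(y+\m u,\m)$ with $u\in k^\times$. By
(\ref{eq:shift}), their initial forms are $H(Y)$ and $H(\m u+Y)$. Both involve
only maximal elements of $\Delta$. Their difference involves only multidegrees
strictly below those of $H$, so it is $0$. Applying $\partial^\alpha$ gives
$L_H(\m u)=0$. Then $\m$ is resonant, a contradiction.

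(C) \emph{The chain has a common point.}
All points of a ball of radius $<\m$ have the same coefficient at $\m$. Let
$u_\m$ be this coefficient for the members of the chain with radius $<\m$, and
put $u_\m=0$ if there are none. Then $\hat y=\sum u_\m\m$ is well-based. If it
has bounded depth, it is the required point.

Choose $M\ge\max(0,-p)$ bounding the depths of $F$, of the $L_H$, and of a
center of $B$. We claim that every term of $\hat y$ lies in $\SA_p$. If not,
let $u\m$ be the first that does not, and let $y_1\in\SA_p$ be the sum of the
earlier terms. Then $\m\le\rad B$, and $(y_1+u\m,\m)$ is admissible. Let $H$ be
its initial form. We have $L_H(u\m)\ne0$. So by (\ref{eq:value}) and
(\ref{eq:LH}), $-L_H(u\m)$ is the leading term of
$(\partial^\alpha F)(y_1)\in\SA_p$.

The size $\n=\fc_i\|\m\circ h_i\|$ of this term thus has depth $\le M$, and
therefore so does $\m$. Now $\n^{-1}L_H(\m Y)$ is a linear polynomial of level
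$p-1$ and depth $\le M$, and its value at $u$ lies in $\SA_{p-1}$. It is
injective on $k$, because $\m$ is not resonant. By Proposition~\ref{pr:lin},
$u\in\SA_{p-1}$. So $u\m\in\SA_p$, a contradiction.
\end{proof}

\subsection*{Lowering the Level}
\begin{lem}\label{lem:descent}
Let $s$ be a nonconstant controlled function on $I\subseteq K_p$. Then there is
a nonconstant function $\bar s$ on a convex subset of $k$, controlled by
exponential polynomials of level $p-1$, of one of the following kinds.
\begin{enumerate}
\item[\rm(S)] $\bar s(u)$ is the value of $s$ on $I\cap(b+\fr(u+\oo))$. It is
controlled by the residue sets on $b+\fr O$.
\item[\rm(A)] $\bar s(z)$ is the value of $s$ on $I\cap(b\pm e^z(1+\oo))$. If
$p\le1$, it is controlled by polynomials $R(Z')$ obtained from auxiliary series
by Lemma~\ref{lem:ric}.
\end{enumerate}
\end{lem}
\begin{proof}
Call a closed ball $B$ in the domain of the test functions \emph{bad} if $s$ is
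nonconstant on $I\cap B$. We first find a bad ball $B$ and a point $b$ lying in
every bad sub-ball of $B$. This is trivial if there is a minimal bad ball, so
suppose there is none.

Choose a bad $B_0$ for which the number of critical radii $\le\rad B_0$ is
least. For bad $B'\subseteq B_0$, no critical radius lies in
$[\rad B',\rad B_0]$, since a smaller bad ball would lower that number. Let $F$
be the product of all the auxiliary series on $B_0$. If $F$ had constant
leading coefficient on $B'$, so would each factor. By Lemma~\ref{lem:aux},
every test function would then have constant nonzero sign on $B'$, and $B'$
would not be bad. So Lemma~\ref{lem:center} applies after rescaling, and gives
$B$ and $b$.

It follows that $s$ is constant on $I\cap C$ for every open ball $C\subset B$
with $b\notin C$, because any two points of $C$ lie in a closed ball
inside~$C$.

Cut $B$ at its own radius and at the critical radii. The pieces are the point
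$b$ and, on each side of $b$, finitely many \emph{spheres} $\|y-b\|=\fr$ and
the remaining \emph{annuli}. All are convex. Adjacent pieces meet at $b$ or at
an end of a ball. By local constancy and Lemma~\ref{lem:end}, $s$ does not
change there. So $s$ is nonconstant on a sphere or on an annulus.

In the case of an annulus, take two of its points with different values.
Replace $B$ by the smallest closed ball about $b$ containing both, and form the
auxiliary series on this ball. If $p\le1$, cut once more at their tie radii. We
again get a sphere or an annulus on which $s$ is nonconstant.

Define $\bar s$ by (S) for a sphere and by (A) for an annulus. Its domain is
the convex set of arguments whose open ball lies in the piece and meets $I$.
The sign condition follows from Lemma~\ref{lem:sphere} in case (S), and from
Lemmas \ref{lem:aux} and~\ref{lem:ric} in case (A).

It remains to see that $\bar s$ is locally constant. Let $C$ be the open ball
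belonging to an argument $u$. If the domain contains a larger argument, then
$I$ contains a neighborhood of the corresponding end of $C$. By
Lemma~\ref{lem:end}, $s$ is constant on such a neighborhood. This neighborhood
meets $C$, and it meets the balls of all arguments slightly larger than $u$.
Smaller arguments are treated in the same way.
\end{proof}

\subsection*{The Case of No Shifts}
\begin{pr}\label{pr:base}
A function controlled by exponential polynomials of level $p\le0$ is constant.
\end{pr}
\begin{proof}
We first treat differential polynomials of order $\le r$, by induction on $r$
and for all $p\le0$ together. We then treat exponential polynomials by the same
argument, reading $r=\infty$. For $r=0$ the result is clear, since $K_p$ is
real closed and a polynomial has finitely many roots. Let $r\ge1$.

(A) \emph{A function $s$ controlled by polynomials $R(Y')$, with each $R$ of
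order $<r$, is constant.}
Here ${}'=\partial_p$ maps $K_p$ onto itself. It maps the infinitesimals of
$K_p$ decreasingly onto a convex subgroup $J$. Take $y_1<y_2$ in $I$.

If $y_2-y_1\prec1$, then $y\mapsto y'$ is a monotone bijection of $[y_1,y_2]$
onto an interval. So $s(y_1)=s(y_2)$ by induction.

If $y_2-y_1\sim2c$ with $c\in\R$, move $y_1,y_2$ inward infinitesimally so that
no $R(y_i')$ vanishes. This is possible because, by Lemma~\ref{lem:end}, a
nonzero polynomial vanishes on no interval. Then
$s(y_1)=s(y_1+c)=s(y_2-c)=s(y_2)$. So $s(y)$ depends only on $y'+J$.

If $y_2-y_1\succ1$, every $w\in[y_1',y_2']$ has an antiderivative in
$[y_1,y_2]$; just adjust the real constant. Thus $s$ induces a function on
$[y_1',y_2']$ controlled by the $R$. By induction it is constant. This
proves~(A).

Consequently, \emph{a function controlled by homogeneous differential
polynomials of order $\le r$ is constant}. To see this, substitute $y=\pm e^z$,
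$z\in O$, apply (A) on each side of $0$, and use local constancy at $0$.

(B) \emph{An infinite descent.}
Suppose $s$ is a counterexample at level $p$. Apply Lemma~\ref{lem:descent}
repeatedly. By (A), every step is of kind (S). We get nonconstant functions
$s_q$ controlled by sets $\EE_q$, for all $q\le p$. We ignore positive
exponential factors, so that members of length $1$ are differential
polynomials. We may take $\EE_p$ closed under subsums. Each step preserves this
property, replaces an intact member by one member of the same length, and
replaces any other member by finitely many shorter ones. So from some step on,
all members are intact. Restart at that step.

Composing the changes of variable gives $y=c_q+\fr_qu$ with $u\in K_q$, where
$\fr_q\in\MM_p\cdots\MM_{q+1}$. Let $C_q$ be the convex hull of $c_q+\fr_qK_q$
in $\T$. These sets shrink as $q$ decreases, and $s$ is nonconstant on each
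$I\cap C_q$. For a nonzero differential polynomial $P$ over $K_p$, let
$P_{(q)}$ be the result of taking leading coefficients along the successive
balls. Written in terms of $\partial_q$,
\begin{equation}\label{eq:iter}
 P(c_q+\fr_qY)=\fd\,(P_{(q)}+R),
\end{equation}
where $\fd$ is a monomial and the coefficients of $R$ are negligible for $K_q$.
For $P=\lambda_i-\lambda_j$, intactness gives $\fd=1$.

(C) \emph{The $C_q$ have a common point.}
Suppose not. The set $\{y:y-c_{q-1}\preccurlyeq\fr_{q-1}x_q\}$ lies between
$C_{q-1}$ and $C_q$, so (R3) applies. Let $\sum e^{\Lambda_i}P_i\in\EE_p$. On
some $C_q$ we have
$$
 P_i(y)\sim g_i,\qquad
 \Lambda_i(y)-\Lambda_j(y)+\log|g_i/g_j|\sim g_{ij}\quad(i\ne j),
$$
for fixed nonzero $g_i,g_{ij}$. By (\ref{eq:iter}) and
Proposition~\ref{pr:lin}, $\Lambda_i-\Lambda_j$ takes values on $C_q$ whose
difference is infinite. So $g_{ij}\succ1$, and one term of the sum dominates
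throughout $C_q$. Thus all members of $\EE_p$ have constant nonzero sign on
some $C_q$. This contradicts~(B).

Dropping the part negligible for $K_p$, we may take the common point in $K_p$.
Use it and its successive residues as centers; this only translates the $s_q$.
So we may assume that all $c_q$ are $0$.

(D) \emph{The radii are eventually $1$.}
By (A), no $\EE_q$ consists only of homogeneous differential polynomials. So
either some member has length $\ge2$, or some polynomial member keeps two
homogeneous parts at every step. In the first case put $P=\lambda_1-\lambda_2$
and $Q=1$. In the second, let $P,Q$ be those two parts. For every $q<p$, the
largest monomials in the coefficients of $P(\fr_qY)$ and $Q(\fr_qY)$, written
in terms of $\partial_q$, have ratio in $K_q$.

Take $\e$ from (R5), and let $q$ be sufficiently negative. Suppose
$\n=\fr_q/\e$ has level $l>q$. Then $(\partial_q\n)/\n\in K_{l-1}$. So for a
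homogeneous polynomial of degree $d$, replacing $Y$ by $\n Y$ multiplies the
largest monomial by $\n^d$, up to a factor in $K_{l-1}$. It follows that
$\n^{\deg P-\deg Q}\in K_{l-1}$, which is false. Hence $\fr_q/\e\in K_q$. Since
$\e$ has finite depth, this forces $\fr_q=\e$ for all sufficiently negative
$q$. Restart again. Now every step has center $0$ and radius $1$.

(E) \emph{The final form.}
Let $P$ have depth $\le M$, and let $q<-M$. Written in terms of $\partial_q$,
its coefficients have depth $\le-q-1$. So $P_{(q)}$ has real coefficients, and
by (R4) it is eventually of the form $N(Y)(\partial_qY)^\nu$. Applying this to
$1+\lambda_i-\lambda_j$ shows that $(\lambda_i-\lambda_j)_{(q)}$ is eventually
a real multiple of $Y$. So each member of $\EE_q$ is eventually
$$
 \sum_ie^{a_iY+b_{i,q}}N_i(Y)(\partial_qY)^{\nu_i},
 \qquad a_i\in\R\text{ distinct},\quad b_{i,q}\in K_q .
$$
Fix $i,j$, and put $\beta_q=b_{i,q}-b_{j,q}$ and $\nu=\nu_i-\nu_j$. By
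intactness, $\beta_q$ has size $\le1$ at level $q$. Since
$\partial_q=e^{-x_{q-1}}\partial_{q-1}$, the next value $\beta_{q-1}$ is the
residue of $\beta_q$ minus $\nu x_{q-1}$. Hence, for sufficiently negative $q$,
the element $\beta_q+\nu x_q\in K_q$ has depth $\le-q-1$, so it is real. The
bound on the size of $\beta_q$ now gives $\nu=0$.

Thus, up to a positive factor, each member of $\EE_q$ is
$g(Y)(\partial_qY)^{\nu_1}$, where $g$ is a real sum as in (R2). The finitely
many zeros of these $g$ cut the domain of $s_q$ into convex pieces. On each
piece, $s_q$ is controlled by $\partial_qY$, so it is constant by (A). It is
also locally constant at the zeros. So $s_q$ is constant, a contradiction.
\end{proof}

\section{Regular Words}\label{s:word}
\begin{lem}\label{lem:wordseries}
Let $W$ be a regular word with coefficients in $\HH_p$, $p\ge1$. Let $y\in\HH_p$
and $\m\in\MM$, $\m<1$. Then $W(Y)-x$ is a nonzero series on $y+\m O$.
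\end{lem}
\begin{proof}
Consider the expressions $h+G$, where $h\in\HH_{p-1}$ and $G$ is a series of
size $<1$. They include $y+\m Y$ and the coefficients of $W$. Series are closed
under differentiation and under right composition with $\HH_{p-1}$. So by
(\ref{eq:taylor}), these expressions are closed under composition and
inversion. Hence $W(y+\m Y)$ is a series.

The same formulas show that the linear part of $W(y+Y)$ is the expansion of a
polynomial $\sum_i\pm b_i\,(Y\circ g_i)$ with $g_i\in\HH_p$. It has one term for
each letter $Y^{[\pm1]}$ of $W$, with the same sign. Each $b_i$ is a product of
derivatives of elements of $\HH$, composed with elements of $\HH$, so
$b_i\sim1$. The sum of the coefficients is therefore asymptotic to the exponent
sum of $W$. So the linear part is nonzero.
\end{proof}

\begin{pr}\label{pr:word}
Let $W$ be a regular word with coefficients in $\HH_p$, $p\ge1$, and let
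$I\subseteq\HH_p$ be convex. Let $s\colon I\to\{\pm1\}$ be locally constant, and
equal to the sign of $W(y)-x$ whenever $W(y)\ne x$. Then $s$ is constant.
\end{pr}
\begin{proof}
By Lemma~\ref{lem:wordseries} and Theorem~\ref{thm:conn}, $s$ is constant on
each set $I\cap(h+\oo)$ with $h\in\HH_{p-1}$. This settles $p=1$. For $p\ge2$,
it defines a function $\bar s$ on a convex subset of $\HH_{p-1}$. Let $\bar W$
be obtained from $W$ by replacing its coefficients with their residues. By
induction, it suffices to check the hypotheses for $\bar s$ and $\bar W$.

By (R1), $f\circ g_1-f\circ g_2\sim g_1-g_2$ for $f\in\HH$ and distinct
$g_1,g_2\in\HH$. So if $C$ is a convex additive subgroup of $\T$, invariant
under right composition with $\HH$, then congruence modulo $C$ respects the
group operations of $\HH$. Take for $C$ the elements negligible for $K_{p-1}$.
Then $W(y)\equiv\bar W(h)$ for $y\in h+\oo$. So $\bar s(h)$ is the sign of
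$\bar W(h)-x$ whenever this is nonzero.

For local constancy, argue as at the end of Lemma~\ref{lem:descent}. It is
enough to show that $W(y)-x$ has constant nonzero sign near each end
$h\pm1/\xi_{p-1}$ of $h+\oo$. By Lemma~\ref{lem:wordseries}, $\bar W(h+Y)-x$ is
a nonzero series of level $p-1$ on a ball about $0$. Choose $M$ to bound the
depth of these data and of $W$. The expansion remains valid in $\wK_{p-1}$,
because (\ref{eq:taylor}) does. By Lemma~\ref{lem:wide}, for $v\in\wK_{p-1}$
near the given end, $\bar W(v)-x$ is a nonzero element of $\wK_{p-1}$ of
constant sign.

Now take for $C$ the elements negligible for $\wK_{p-1}$. The coefficients of
$W$ and $\bar W$ are congruent modulo $C$, since they have depth $\le M$. Every
$y\in K_p$ near the end is congruent to such a $v$. So $W(y)-x$ has the sign of
$\bar W(v)-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Replacing $W$ by $T^{[-1]}\circ W$, we may assume $T=x$. Suppose
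$W(A)<x<W(B)$. After conjugation, $A$, $B$ and the coefficients lie in some
$\HH_p$. If there were no solution in $\HH_p$ between $A$ and $B$, the sign of
$W(y)-x$ would be locally constant there, by Lemma~\ref{lem:wordseries}. This
contradicts Proposition~\ref{pr:word}.

It remains to find such $A$ and $B$ in general. After conjugation, the
coefficients are $x+o(1)$. Let $N\ne0$ be the exponent sum. Then
$W(x\pm1)=x\pm N+o(1)$, and these lie on opposite sides of $x$.
\end{proof}

\begin{qu}
A word with exponent sum $0$ need not be onto. Does it still have the
intermediate value property? The proof above does not decide this, because
$\bar W$ may then be the trivial word.
\end{qu}

\begin{thebibliography}{99}
\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven,
\emph{Asymptotic Differential Algebra and Model Theory of Transseries}.
Ann. of Math. Studies 195, Princeton, 2017.

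\bibitem{bageq} V. Bagayoko, Equations over valued groups. arXiv:2409.14854.

\bibitem{bagconj} V. Bagayoko, Ordered groups of formal series, and a conjugacy
problem. arXiv:2509.09186.

\bibitem{DMM97} L. van den Dries, A. Macintyre, D. Marker,
Logarithmic-exponential power series. \emph{J. London Math. Soc.} 56 (1997),
417--434.

\bibitem{DMM} L. van den Dries, A. Macintyre, D. Marker,
Logarithmic-exponential series. \emph{Ann. Pure Appl. Logic} 111 (2001),
61--113.

\bibitem{DO} S. Durhan, G. Onay, Quantifier elimination for valued fields
equipped with an automorphism. arXiv:1309.5751.

\bibitem{ecalle} J. \'Ecalle, The natural growth scale. Preprint, Orsay.

\bibitem{edgarc} G. A. Edgar, Transseries: composition, recursion, and
convergence. arXiv:0909.1259.

\bibitem{edgarf} G. A. Edgar, Fractional iteration of series and transseries.
arXiv:1002.2378.

\bibitem{hoeven} J. van der Hoeven, \emph{Transseries and Real Differential
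Algebra}. Lecture Notes in Math. 1888, Springer, 2006.
\end{thebibliography}
\end{document}
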